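# THE "HOT SPOTS" PROBLEM FOR LOG-CONCAVE MEASURES IN THE PLANE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every centrally symmetric log-concave density on a bounded planar domain, every second Neumann eigenfunction attains its maximum and minimum only on the boundary. This solves the hot spots problem for conditioned Brownian motion in centrally symmetric convex planar domains. Symmetry is essential: there is a log-concave density on a disc whose second eigenfunction has a closed nodal line and an interior maximum.

## 1. Introduction

Let $D\subset\mathbf R^2$ be a bounded convex domain, let $V:D\to\mathbf R$ be convex, and let $dm=e^{-V}dx$. We study the operator
$$L=\Delta-\nabla V\cdot\nabla$$
in $L^2(m)$ with Neumann (that is, natural) boundary conditions. No smoothness is required of $D$ or $V$, and $V$ may tend to infinity at $\partial D$. The spectrum of $-L$ is discrete, its lowest point is $0$, and all eigenfunctions extend continuously to $\overline D$ (see Section 2). We write $\lambda$ for the second eigenvalue. The central result of this paper is as follows.

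**Theorem 1.1.** *Suppose that $D=-D$ and $V(-x)=V(x)$. Then every eigenfunction $\varphi$ corresponding to $\lambda$ is odd, and*
$$\min_{\partial D}\varphi<\varphi(x)<\max_{\partial D}\varphi\qquad\text{for all }x\in D.\tag{1.1}$$

Rauch's "hot spots" conjecture predicts (1.1) for the Neumann Laplacian. It fails in planar domains with holes ([BW], [Bu]). Burdzy [Bu] stated it for simply connected planar domains and, following Kawohl [K], for convex domains in $\mathbf R^n$. The first version was recently proved for smooth domains in [O] and extended to rougher ones in [Ba] and [L2]. The second was disproved in high dimensions by de Dios Pont [dD], whose examples are centrally symmetric.

Log-concave measures enter because they are the projections of convex bodies. When a convex body collapses onto a plane, its Neumann Laplacian converges to an operator $L$ as above. The log-concave form of the conjecture is formulated in [dD], where it is the starting point of the construction. Theorem 1.1 shows that in two dimensions it has no centrally symmetric counterexample.

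The best known special case with a non-zero drift is Brownian motion conditioned to stay in $D$ forever. Its second eigenfunction is the ratio of the first two Dirichlet eigenfunctions. Bañuelos and Méndez-Hernández [BM] proved the hot spots property for this ratio in domains that are symmetric and convex with respect to both coordinate axes, in analogy with [JN]. For convex domains we need no axis of symmetry, and we can allow a potential.

**Corollary 1.2.** *Let $D=-D$ be a bounded convex planar domain and let $q$ be a bounded even convex function on $D$. Let $\psi_1>0$ be the first Dirichlet eigenfunction of $-\Delta+q$ and let $\psi_2$ be any second one. Then $\varphi=\psi_2/\psi_1$ extends continuously to $\overline D$ and satisfies (1.1).*

In view of [O], one might expect the symmetry assumption in Theorem 1.1 to be superfluous. It cannot be removed.

**Theorem 1.3.** *There exist a disc $D$ and a smooth strictly convex function $V$ on $\overline D$ such that $\lambda$ is simple and its eigenfunction, with a suitable sign, satisfies*
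$$\max_{\partial D}\varphi<0<\max_{D}\varphi .$$

Both theorems have consequences for the ordinary Neumann Laplacian. For a bounded convex domain $\Omega\subset\mathbf R^2\times\mathbf R^{n-2}$, let $\Omega_\varepsilon=\{(x,\varepsilon z):(x,z)\in\Omega\}$.

**Corollary 1.4.** *(i) Let $n\ge3$, let $\Omega=-\Omega$, and let $D$ be the projection of $\Omega$ on $\mathbf R^2$. As $\varepsilon\to0$, all points where a second Neumann eigenfunction of $\Omega_\varepsilon$ attains its maximum or minimum approach $\partial D\times\{0\}$.*

*(ii) For every sufficiently large $n$ there is a bounded convex domain in $\mathbf R^n$ whose second Neumann eigenvalue is simple and whose second eigenfunction has a nodal domain that is not simply connected.*

We do not settle Kawohl's conjecture in $\mathbf R^3$, nor the problem for conditioned Brownian motion in convex domains without symmetry. For general planar log-concave measures we propose the following substitute for (1.1).

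**Conjecture 1.5.** *Without any symmetry, $|\varphi|$ attains its maximum only on $\partial D$.*

For $V=0$ this is a theorem of Deng, Jiang and Yang [DJY], and their paper is the one closest to ours in method. They derive from a gradient estimate a cosine lower bound around an interior extremum, and they use it to propagate the extremum along the segment to the nearest boundary point. We follow the same outline. With a drift, however, a cosine of a linear function is no longer a subsolution and the eigenfunction need not be analytic. We replace the segment with a shortest path for the metric $e^{-V}|dx|$. We control this path by showing that the corresponding distance to the boundary is log-concave.

Here is a sketch of the proof of Theorem 1.1. Suppose that $\lambda=1$ and $\varphi(p)=\max|\varphi|=1$ at an interior point $p$. The gradient estimate gives $\varphi(x)\ge\cos|x-p|$ for $|x-p|\le\pi$. Let $\Gamma$ be the shortest path just described, starting from $p$, and let $d$ be the Euclidean distance from $\Gamma$. Then $\cos d$ is a subsolution wherever $d(x)<\min(\pi,|x-p|)$, which is exactly where it exceeds the known lower bound. The curves $\Gamma$ and $-\Gamma$ stay at distance at least $\pi$ from each other. We can therefore raise $\varphi$ to $\cos d$ near $\Gamma$, lower it symmetrically near $-\Gamma$, and still have a second eigenfunction. The new eigenfunction is maximal along a whole curve, and this leads to a contradiction with Courant's nodal domain theorem.

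Theorem 1.3 has a different origin. For $V(x)=|x|$ in the whole plane, $-L$ is equivalent to the Hamiltonian of the two-dimensional hydrogen atom. Its second eigenspace contains a radial function as well as two odd ones. A convex perturbation of $V$ makes a predominantly radial combination the lowest of the three.

## 2. Proofs

We begin with general facts, valid for bounded convex domains in any dimension. Let $H$ be the space of $f\in H^1_{\rm loc}(D)$ with $f,|\nabla f|\in L^2(m)$, and let
$$\mathcal E(f,g)=\int_D\nabla f\cdot\nabla g\,dm .$$
The operator $L$ is the generator of this form, and $P_t=e^{tL}$.

Lipschitz functions are dense in $H$. Indeed, by truncation it suffices to approximate a bounded $f\in H$. Fix $x_0\in D$ and let $x_s=x_0+s(x-x_0)$ for $s<1$. The functions $x\mapsto f(x_s)$ belong to $H^1(D)$, so they are limits in $H$ of Lipschitz functions. Convexity gives $V(x_s)\le V(x)+C$. Hence they are bounded in $H$ and converge weakly to $f$ as $s\uparrow1$.

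The set $\overline D$, with the Euclidean distance and the measure $m$, is an ${\rm RCD}(0,\infty)$ space ([AGS]). We will use two standard consequences of this, and an inequality of Barthe and Klartag.

**(A)** We have $|P_tf(x)|^2\le P_t(f^2)(y)\,e^{|x-y|^2/(2t)}$ ([L1]), and $P_tf$ has Lipschitz constant at most $(2t)^{-1/2}\|f\|_\infty$ ([AGS]). It follows that the spectrum is discrete. It also follows that an eigenfunction with mean square $1$ is bounded and Lipschitz, with constants depending only on upper bounds for its eigenvalue and for the diameter of $D$.

**(B)** (Bochner's inequality, [S].) If $f$ is Lipschitz, belongs to the domain of $L$, and $Lf\in H$, then $|\nabla f|^2\in H$. Moreover, for bounded non-negative $g\in H$,
$$-\tfrac12\mathcal E(|\nabla f|^2,g)\ge\int g\,\nabla f\cdot\nabla Lf\,dm .$$

**(C)** ([BK].) If $f$ is Lipschitz and $f$ and all $\partial_if$ have mean zero with respect to $m$, then
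$$\int f^2\,dm\le\sum_i\int \partial_if\,(-L)^{-1}\partial_if\,dm .$$

Since $\nabla V$ is locally bounded, eigenfunctions belong to $W^{2,r}_{\rm loc}(D)$ for all $r<\infty$, and unique continuation holds. The strong maximum principle applies to weak supersolutions ([GT], Chapter 8).

From now on $D$ is planar. The disc with center $x$ and radius $r$ is written $B(x,r)$.

**Lemma 2.1.** *Let $\varphi$ be a second eigenfunction. The sets $\{x\in D:\varphi>0\}$ and $\{x\in D:\varphi<0\}$ are connected. If the first has compact closure in $D$, then $\max_{\partial D}\varphi<0$.*

**Proof.** The first claim is Courant's theorem. The restriction of $\varphi$ to a nodal domain, extended by zero, is Lipschitz and has Rayleigh quotient $\lambda$. If there were three nodal domains, a combination of two such functions with mean zero would be an eigenfunction vanishing on an open set.

For the second claim, let $C\subset D$ be a compact convex set containing $\{\varphi>0\}$. In $D\setminus C$ we have $\varphi\le0$ and $L\varphi\ge0$, so $\varphi<0$ there. Take an open convex $D'\supset C$ with compact closure in $D$, and let $c=-\max_{\partial D'}\varphi>0$. The Lipschitz function $g=(\varphi+c)^+\mathbf 1_{D\setminus D'}$ satisfies
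$$\mathcal E(g,g)=\mathcal E(\varphi,g)=\lambda\int\varphi g\,dm\le0 .$$
Hence $g=0$, and $\varphi\le-c$ outside $D'$. $\square$

The next lemma is known under smoothness and strict convexity assumptions (see [BK]). In our generality it depends on the boundedness of $D$, as the example $V(x)=|x|$ on $\mathbf R^2$ will show.

**Lemma 2.2.** *Under the assumptions of Theorem 1.1, every second eigenfunction is odd.*

**Proof.** It suffices to exclude an even second eigenfunction $\varphi$.

We first show that such a $\varphi$ has no zeros on $\partial D$. Each of its two nodal domains is symmetric, so each contains a path from some point $x$ to $-x$. This path and its reflection form a closed curve which either passes through $0$ or has odd winding number about $0$. Call these two disjoint curves $J_+$ and $J_-$, according to the sign of $\varphi$. Changing the sign of $\varphi$ if necessary, assume that ${\rm dist}(0,J_+)\le{\rm dist}(0,J_-)$. Then $0\notin J_-$, and a point of $J_+$ nearest to $0$ lies in the same component of $\mathbf R^2\setminus J_-$ as $0$. That component is bounded. Thus the connected set $\{\varphi>0\}$ lies in the convex hull of $J_-$, and Lemma 2.1 gives $\varphi<0$ on $\partial D$.

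The derivatives $\partial_i\varphi$ are odd, so (C) applies:
$$\int\varphi^2dm\le\sum_i\int\partial_i\varphi\,(-L)^{-1}\partial_i\varphi\,dm\le\frac1\lambda\int|\nabla\varphi|^2dm=\int\varphi^2dm .$$
Equality forces each $\partial_i\varphi$ to lie in the eigenspace of $\lambda$. By (A), the field $b=\nabla\varphi$ is Lipschitz. Extend $b$ and $\varphi$ separately to bounded Lipschitz functions on $\mathbf R^2$.

Let $\sigma=e^{-V}\mathbf 1_D$. This function is bounded, log-concave and compactly supported, so $\partial_1\sigma$ is a finite signed measure. For $g\in C_c^\infty(\mathbf R^2)$ put $F=b\cdot\nabla g-\lambda\varphi g$. Then $\int F\sigma\,dx=0$, and
$$\int(\partial_1F)\,\sigma\,dx=\mathcal E(\partial_1\varphi,g)+\mathcal E(\varphi,\partial_1g)-\lambda\int(g\,\partial_1\varphi+\varphi\,\partial_1g)\,dm=0 .$$
So for every constant $k$, the measure $\nu=-\partial_1\sigma-k\sigma$ satisfies
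$$\int(b\cdot\nabla g-\lambda\varphi g)\,d\nu=0.\tag{2.1}$$
Let $\Phi_t$ be the flow of $b$. Then
$$\int g(\Phi_tx)\exp\Big(-\lambda\int_0^t\varphi(\Phi_sx)\,ds\Big)d\nu(x)=\int g\,d\nu.\tag{2.2}$$
To check this, replace $b$ and $\varphi$ on the left by mollifications. The integrand is then smooth, and its gradient is bounded independently of the mollification. By (2.1), the $t$-derivative of the integral is at most a constant times the uniform error in $b$ and $\varphi$, which tends to $0$.

Multiplication by a positive function and transport by a homeomorphism both preserve the Jordan decomposition. Hence (2.2) also holds for $\nu^+$. Taking $g=1$ on a large disc and differentiating at $t=0$, we obtain
$$\int\varphi\,d\nu^+=0 .$$
Now $\nu^+\ne0$, for otherwise the compactly supported function $e^{kx_1}\sigma$ would be non-decreasing in $x_1$. Inside $D$ we have $\nu=(\partial_1V-k)\sigma$. So for large $k$, the measure $\nu^+$ is carried by a small neighborhood of $\partial D$ in $\overline D$, where $\varphi<0$. This is a contradiction. $\square$

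Part (i) of the next lemma is a gradient estimate of the type found in [LY]. For $V=0$ and non-smooth $D$ it appears in [DJY].

**Lemma 2.3.** *Let $u$ be an eigenfunction with eigenvalue $1$ such that $|u|\le1$, and let $\theta=\arccos u$.*

*(i) The function $\theta$ is $1$-Lipschitz on $\overline D$.*

*(ii) Suppose that $x_0\in D$, $|u(x_0)|<1$ and $|\nabla\theta(x_0)|=1$. Then there is an affine function $\ell$ such that the component $G$ of $\{x\in D:|u|<1\}$ containing $x_0$ equals $D\cap\{0<\ell<\pi\}$, and $u=\cos\ell$ in $G$.*

**Proof.** (i) Replacing $u$ by $su$ and letting $s\uparrow1$, we may assume that $\max|u|<1$. Let $Q=|\nabla\theta|^2=|\nabla u|^2/(1-u^2)$. By (A) and (B), $Q$ is bounded and belongs to $H$. The chain rule gives
$$L\theta=(1-Q)\cot\theta,\qquad \nabla\theta\cdot\nabla L\theta=\frac{Q(Q-1)}{\sin^2\theta}-\cot\theta\;\nabla\theta\cdot\nabla Q.\tag{2.3}$$
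In particular $L\theta\in H$. Apply (B) with $f=\theta$ and $g=(Q-1)^+\sin^2\theta$. The terms containing $\nabla\theta\cdot\nabla Q$ cancel, leaving
$$-\frac12\int\sin^2\theta\,|\nabla(Q-1)^+|^2\,dm\ge\int Q\,\big((Q-1)^+\big)^2\,dm .$$
Hence $Q\le1$, and (i) follows from the convexity of $D$.

(ii) In $G$ we have $\theta\in W^{2,r}_{\rm loc}$, $Q\le1$, and (2.3). We need Bochner's inequality locally, with its Hessian term. Let $g\ge0$ be Lipschitz with compact support in $G$, and let $h=ge^{-V}$. Integration by parts, first for smooth $\theta$ and then by approximation, gives
$$\int\Delta\theta\;{\rm div}(h\nabla\theta)\,dx=\int\Big(h|\nabla^2\theta|^2+\tfrac12\nabla h\cdot\nabla Q\Big)dx .$$
On the left substitute $\Delta\theta=L\theta+\nabla V\cdot\nabla\theta$. If $V_\delta$ is a mollification of $V$, its convexity yields
$$\int(\nabla V_\delta\cdot\nabla\theta)\,{\rm div}(h\nabla\theta)\,dx\le-\frac12\int h\,\nabla V_\delta\cdot\nabla Q\,dx .$$
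Letting $\delta\to0$, we find that $\frac12LQ\ge|\nabla^2\theta|^2+\nabla\theta\cdot\nabla L\theta$ weakly in $G$. By (2.3), the non-negative function $N=1-Q$ therefore satisfies
$$\tfrac12LN+\cot\theta\;\nabla\theta\cdot\nabla N-\frac{Q}{\sin^2\theta}\,N\le-|\nabla^2\theta|^2 .$$
Since $N(x_0)=0$, the strong maximum principle gives $N=0$ in $G$, and then $\nabla^2\theta=0$. So $\theta$ agrees in $G$ with an affine function $\ell$. The set $G$ is open and relatively closed in the convex set $D\cap\{0<\ell<\pi\}$, so the two sets coincide. $\square$

We turn to the curve $\Gamma$. Let $B$ be a disc centered at $0$, and let $W$ be a smooth even convex function on $\mathbf R^2$. For $x\in B$ define
$$\rho(x)=\inf\int_\eta e^{-W}ds,$$
where the infimum is over rectifiable curves $\eta$ from $x$ to $\partial B$. Given $p\in B$, let $\gamma:[0,T]\to\overline B$ be a minimizing curve from $p$, parametrized by Euclidean arc length. It is a geodesic of a smooth metric, so $(e^{-W(\gamma)}\gamma')'=\nabla e^{-W}(\gamma)$. Thus, for every vector $\mathbf n\perp\gamma'(s)$,
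$$\gamma''(s)\cdot\mathbf n=-\nabla W(\gamma(s))\cdot\mathbf n.\tag{2.4}$$

The proof of the next lemma uses the convex envelope method of [ALL], and the monotonicity of distances along gradient curves of convex functions (compare [DLS]).

**Lemma 2.4.** *The function $\rho$ is log-concave, and $|\gamma(s)+\gamma(t)|\ge2|p|$ for all $s,t\in[0,T]$.*

**Proof.** Let $f=-\log\rho$. Suppose that an affine function $\ell$ with gradient $\xi$ satisfies $\ell\le f$ in $B$ and $\ell(y)=f(y)$. We claim that
$$|\xi|\le e^{\ell(y)-W(y)}.\tag{2.5}$$
Indeed, if $\xi\neq0$ and $y_h=y+h\xi/|\xi|$, then as $h\downarrow0$,
$$\rho(y)-he^{-W(y)}-o(h)\le\rho(y_h)\le\rho(y)e^{-h|\xi|}.$$

Let $\tilde f$ be the convex envelope of $f$, and let $\ell$ be a supporting affine function of $\tilde f$ at $x\in B$, with gradient $\xi$. Since $f$ is continuous and tends to infinity at $\partial B$, we can write $x$ as a convex combination $\sum t_iy_i$ of points $y_i\in B$ with $\ell(y_i)=f(y_i)$. By (2.5) and the convexity of $W$,
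$$|\xi|\le\exp\sum_i t_i\big(\ell(y_i)-W(y_i)\big)\le e^{\tilde f(x)-W(x)} .$$
So $\tilde\rho=e^{-\tilde f}$ satisfies $|\nabla\tilde\rho|\le e^{-W}$ a.e. Next, $\rho\le C\,{\rm dist}(\cdot,\partial B)$, and the right-hand side is log-concave. Hence $\tilde\rho$ obeys the same bound and vanishes at $\partial B$. Integrating along curves gives $\tilde\rho\le\rho$. Therefore $\tilde f=f$, and $f$ is convex.

Minimality of $\gamma$ gives $\rho(\gamma(s))=\int_s^Te^{-W(\gamma)}$, so $(f\circ\gamma)'=e^{f(\gamma)-W(\gamma)}$. Let $0<s<T$ and let $\xi$ be a subgradient of $f$ at $\gamma(s)$. Then $\xi\cdot\gamma'(s)=(f\circ\gamma)'(s)$, and comparison with (2.5) shows that $\xi$ is a positive multiple of $\gamma'(s)$. For $t\le s$, the evenness of $f$ gives $f(-\gamma(t))=f(\gamma(t))\le f(\gamma(s))$. The subgradient inequality now yields
$$\gamma'(s)\cdot(\gamma(s)+\gamma(t))\ge0,\qquad t\le s .$$
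Taking $t=s$ shows that $|\gamma|$ is non-decreasing. For fixed $t$, the same inequality shows that $|\gamma(s)+\gamma(t)|$ is non-decreasing in $s\ge t$. Hence $|\gamma(s)+\gamma(t)|\ge2|\gamma(t)|\ge2|p|$. $\square$

**Lemma 2.5.** *Let $D$ and $V$ be as in Theorem 1.1 and let $p\in D$. There is a compact connected set $\Gamma$, containing $p$ and a point outside $\overline D$, with the following properties.*

*(i) ${\rm dist}(\Gamma,-\Gamma)\ge2|p|$.*

*(ii) Let $d(x)={\rm dist}(x,\Gamma)$ and $O=\{x:d(x)<\min(\pi,|x-p|)\}$. If $g\ge0$ is Lipschitz on $\overline D$ and its support is contained in $O$, then*
$$\mathcal E(\cos d,g)\le\int g\cos d\;dm.\tag{2.6}$$

**Proof.** Let $W_j$ be the mollification of $x\mapsto\inf_{y\in D}(V(y)+j|x-y|)$ by a radial kernel at scale $j^{-2}$. These functions are smooth, even and convex, and $e^{-W_j}\to e^{-V}\mathbf 1_D$ boundedly a.e.

Choose $R$ with $\overline D\subset B(0,R)$. Let $\gamma_j$ be the curve of Lemma 2.4 for $W=W_j$ and $B=B(0,6R)$. Along a subsequence, the ranges of $\gamma_j$ converge in the Hausdorff metric to a compact connected set $\Gamma$. This set contains $p$, meets $\partial B$, and satisfies (i). The functions $d_j={\rm dist}(\cdot,\gamma_j)$ converge uniformly to $d$. Since $d_j^2-|x|^2$ is concave, we also have $\nabla d_j^2\to\nabla d^2$ a.e., and so $\nabla\cos d_j\to\nabla\cos d$ boundedly a.e.

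Extend $g$ to a non-negative Lipschitz function with compact support in $O\cap B(0,2R)$. For large $j$ and all $x$ near this support,
$$d_j(x)<\pi,\qquad d_j(x)<|x-p|<{\rm dist}(x,\partial B).$$
So no point of $\gamma_j$ nearest to $x$ is an endpoint.

We now make a weighted version of the classical comparison for the distance from a minimal hypersurface ([HK]). Suppose that such an $x$ is not on $\gamma_j$ and that $d_j$ is twice differentiable at $x$. Almost every $x$ has these two properties. Write $x=\gamma_j(s)+d_j(x)\mathbf n$, where $\mathbf n=\nabla d_j(x)$ is perpendicular to $\tau=\gamma_j'(s)$. For small $h$ we have $d_j(x+h\mathbf n)\le d_j(x)+h$ and
$$d_j(x+h\tau)\le|x+h\tau-\gamma_j(s+h)|=d_j(x)-\tfrac12h^2\gamma_j''(s)\cdot\mathbf n+o(h^2).$$
By (2.4) and the monotonicity of $\nabla W_j$,
$$\Delta d_j(x)-\nabla W_j(x)\cdot\nabla d_j(x)\le\big(\nabla W_j(\gamma_j(s))-\nabla W_j(x)\big)\cdot\mathbf n\le0 .$$
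Therefore $(\Delta-\nabla W_j\cdot\nabla+1)\cos d_j\ge0$ a.e. near the support of $g$.

The function $\cos\sqrt t$ is smooth and decreasing on $[0,\pi^2]$, so $\cos d_j$ is semiconvex there. The singular part of its Laplacian is thus non-negative, and the inequality holds in the sense of distributions:
$$\int(\nabla\cos d_j\cdot\nabla g-g\cos d_j)\,e^{-W_j}dx\le0 .$$
Letting $j\to\infty$ gives (2.6). $\square$

**Proof of Theorem 1.1.** By Lemma 2.2, $\varphi$ is odd. After a dilation and a normalization we have $\lambda=1$ and $\max\varphi=-\min\varphi=1$. If (1.1) fails, then $\varphi(p)=1$ for some $p\in D$. Let $\theta=\arccos\varphi$. By Lemma 2.3(i) and oddness,
$$\theta(x)\le\min(\pi,|x-p|),\qquad\theta(x)+\theta(-x)=\pi.\tag{2.7}$$
In particular, $2|p|\ge\theta(-p)=\pi$. Take $\Gamma$, $d$ and $O$ from Lemma 2.5. Part (i) of that lemma gives
$$d(x)+d(-x)\ge\pi\qquad\text{for all }x.\tag{2.8}$$

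We first construct a second eigenfunction equal to $1$ on $\Gamma\cap D$. On $\overline D$ let
$$c=\cos(\min(d,\pi)),\qquad w=(c-\varphi)^+ .$$
The set $\{w>0\}$ equals $\{d<\theta\}$, and by (2.7) it lies in $O$. So for $\delta>0$ we may take $g=(w-\delta)^+$ in (2.6). Subtracting $\mathcal E(\varphi,g)=\int\varphi g\,dm$ and letting $\delta\to0$, we obtain
$$\mathcal E(w,w)\le\int w^2\,dm .$$
By (2.7) and (2.8), $w(x)$ and $w(-x)$ cannot both be positive. Hence $v(x)=w(x)-w(-x)$ satisfies $\mathcal E(v,v)\le\int v^2dm$. It is odd, so it has mean zero. By the variational characterization of $\lambda$, it is either zero or a second eigenfunction.

Thus $u=\varphi+v$ belongs to the second eigenspace. Explicitly,
$$u(x)=\begin{cases}c(x)&\text{if }w(x)>0,\\ -c(-x)&\text{if }w(-x)>0,\\ \varphi(x)&\text{otherwise.}\end{cases}$$
By (2.8) we have $-c(-x)\ge c(x)$, so $c\le u\le1$ everywhere. In particular $|u|\le1$, and $u=1$ on $\Gamma\cap D$.

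Next we show that $u=1$ on a whole chord of $D$. Since $\Gamma$ is connected and is not a single point, it contains a point $z\in D$ other than $p$. Then $z\in O$. By (2.6), the non-negative function $u-c$ satisfies
$$L(u-c)\le-(u-c)\le0$$
weakly in $O\cap D$. It vanishes at $z$, so $u=\cos d$ in some disc $B(z,3r)\subset O\cap D$.

Since $Lu=-u$, the function $u$ is not identically $1$ in $B(z,r)$. Choose $x_0\in B(z,r)$ with $d(x_0)>0$, and let $y\in B(z,2r)$ be a point of $\Gamma$ nearest to $x_0$. Near $x_0$ the $C^1$ function $\arccos u$ equals $d$, so its gradient at $x_0$ has length $1$. By Lemma 2.3(ii), $u=\cos\ell$ in $G=D\cap\{0<\ell<\pi\}$, where $\ell$ is affine and $|\nabla\ell|=1$. The segment $(y,x_0]$ lies in $G$, so $\ell(y)=0$. Therefore the chord $I=D\cap\{\ell=0\}$ is non-empty, and $u=1$ on $I$.

Finally, test the equation for $u$ with $g=\min(1,\ell^+/\delta)$. In $D\cap\{0<\ell<\delta\}$ we have $|\nabla u|\le\delta$, so $\mathcal E(u,g)\to0$ as $\delta\to0$. It follows that $\int_{\{\ell>0\}}u\,dm=0$, and then also $\int_{\{\ell<0\}}u\,dm=0$. Since $u$ is positive near $I$, it takes negative values on both sides of $I$. Thus $\{u<0\}$ is disconnected, contrary to Lemma 2.1. $\square$

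**Proof of Corollary 1.2.** Let $\lambda_1$ be the first Dirichlet eigenvalue. The function $\psi_1$ is even, and it is log-concave by [BL]. Take $V=-2\log\psi_1$. For Lipschitz $f$, testing the equation for $\psi_1$ with $\psi_1f^2$ gives
$$\mathcal E(f,f)=\int_D\Big(|\nabla(\psi_1f)|^2+(q-\lambda_1)(\psi_1f)^2\Big)dx .$$
Lipschitz functions are dense in $H$, and their products with $\psi_1$ include $C_c^\infty(D)$. So the unitary map $f\mapsto\psi_1f$ takes $H$ onto $H^1_0(D)$ and carries $-L$ to the Dirichlet operator $-\Delta+q-\lambda_1$. Hence $\psi_2/\psi_1$ is a second eigenfunction of $L$, and (A) and Theorem 1.1 apply. $\square$

We now construct the counterexample. In polar coordinates $(r,\omega)$ let
$$V_\varepsilon=r\,(1+\varepsilon h(\omega)),\qquad h(\omega)=12\cos\omega+7\cos2\omega .$$
For $0\le\varepsilon\le1/21$ we have $1+\varepsilon(h+h'')=1-21\varepsilon\cos2\omega\ge0$, so $V_\varepsilon$ is convex.

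**Lemma 2.6.** *For small $\varepsilon>0$, the lowest non-zero point of the spectrum of $-\Delta+\nabla V_\varepsilon\cdot\nabla$ in $L^2(\mathbf R^2,e^{-V_\varepsilon}dx)$ is a simple eigenvalue $\lambda_\varepsilon=\frac29-3\varepsilon+o(\varepsilon)$. Its eigenfunction $f_\varepsilon$, suitably normalized, converges locally uniformly as $\varepsilon\to0$ to*
$$f_0(x)=\big(4-\tfrac43r+x_1\big)e^{r/3}.$$

**Proof.** The substitution $\psi=fe^{-V_\varepsilon/2}$ turns the Dirichlet form into
$$a_\varepsilon(\psi)=\int\big|\nabla\psi+\tfrac12\psi\nabla V_\varepsilon\big|^2dx,\qquad\psi\in H^1(\mathbf R^2),\tag{2.9}$$
in the fixed space $L^2(\mathbf R^2)$. This is a polynomial in $\varepsilon$ whose coefficients are bounded forms on $H^1$. So analytic perturbation theory applies ([Ka], Chapter VII, §4).

The operator associated with $a_0$ is $-\Delta-\frac1{2r}+\frac14$. Its spectrum below $\frac14$ consists of the eigenvalues $\frac14-\frac14(2j+1)^{-2}$, $j\ge0$, with multiplicities $2j+1$ (see [Y]). The second one is $\frac29$. With $s=r/3$, its eigenfunctions are $\psi=fe^{-r/2}$, where
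$$f=\big(\alpha(1-s)+s\,b(\omega)\big)e^s,\qquad b(\omega)=\beta_1\cos\omega+\beta_2\sin\omega .$$
We have $\psi^2dx=9(\alpha(1-s)+sb)^2se^{-s}ds\,d\omega$, and
$$\int_0^\infty(\alpha(1-s)+sb)^2se^{-s}ds=3\alpha^2-8\alpha b+6b^2,$$
$$\int_0^\infty(\alpha(1-s)+sb)^2e^{-s}ds=\alpha^2-2\alpha b+2b^2 .$$
Hence $\|\psi\|_2^2=54\pi(\alpha^2+\beta_1^2+\beta_2^2)$. An integration by parts gives
$$\begin{aligned}\frac{d}{d\varepsilon}a_\varepsilon(\psi)\Big|_{\varepsilon=0}&=\int f\,\nabla f\cdot\nabla(rh)\,e^{-r}dx=\frac12\int\psi^2\Big(h-\frac{h+h''}{r}\Big)dx\\&=\frac12\int_0^{2\pi}\Big(9h\,(3\alpha^2-8\alpha b+6b^2)+63\cos2\omega\,(\alpha^2-2\alpha b+2b^2)\Big)d\omega\\&=54\pi\Big(-8\alpha\beta_1+\tfrac73(\beta_1^2-\beta_2^2)\Big).\end{aligned}$$
The first-order splitting of the eigenvalue $\frac29$ is therefore governed by the matrix
$$\begin{pmatrix}0&-4&0\\-4&7/3&0\\0&0&-7/3\end{pmatrix}.$$
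Its eigenvalues are $-3$, $-7/3$ and $16/3$. The lowest has eigenvector $(\alpha,\beta_1,\beta_2)=(4,3,0)$, which corresponds to $f_0$. This proves the assertion about $\lambda_\varepsilon$ and gives convergence of the eigenfunctions in $L^2_{\rm loc}$. Interior elliptic estimates make the convergence locally uniform. $\square$

**Proof of Theorem 1.3.** We have $f_0(0)>0$, and $f_0<0$ for $r>12$. Fix $\varepsilon>0$ so small that $\lambda_\varepsilon<0.23$, $(1-19\varepsilon)^2/4>0.24$, and $f=f_\varepsilon$ satisfies
$$f(0)>0,\qquad f<0\ \text{ on }\partial B(0,13).\tag{2.10}$$

Let $\lambda^R$ be the second eigenvalue for $V_\varepsilon$ on $B(0,R)$. Let $\varphi^R$ be a corresponding eigenfunction, normalized so that $\psi^R=\varphi^Re^{-V_\varepsilon/2}$ has unit norm in $L^2(B(0,R))$. Using the span of $1$ and $f_\varepsilon$ in the min-max principle, we see that $\limsup_{R\to\infty}\lambda^R\le\lambda_\varepsilon$.

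We claim that $\psi^R$ cannot lose mass at infinity. Let $a^R$ be the form (2.9) with integration over $B(0,R)$. If $\psi$ vanishes near $0$, then
$$a^R(\psi)=\int_{B(0,R)}\Big(|\nabla\psi|^2+\big(\tfrac14|\nabla V_\varepsilon|^2-\tfrac12\Delta V_\varepsilon\big)\psi^2\Big)dx+\frac12\int_{\partial B(0,R)}\psi^2\,\partial_rV_\varepsilon\,ds .$$
Here $\partial_rV_\varepsilon\ge1-19\varepsilon>0$ and $\Delta V_\varepsilon\le2/r$. So for all large $k$, independently of $R$, we have $a^R(\psi)\ge0.24\|\psi\|_2^2$ whenever $\psi$ vanishes in $B(0,k)$. Let $\chi=\min(1,(r/k-1)^+)$. The eigenvalue equation gives
$$a^R(\chi\psi^R)=\lambda^R\|\chi\psi^R\|_2^2+\|\psi^R\nabla\chi\|_2^2 .$$
Therefore $\|\chi\psi^R\|_2^2\le100/k^2$ for large $R$, which proves the claim.

The functions $\psi^R$ are also bounded in $H^1(B(0,R))$. So every sequence $R\to\infty$ has a subsequence along which $\psi^R$, extended by zero, converges in $L^2(\mathbf R^2)$. The limit is a normalized eigenfunction of $a_\varepsilon$, orthogonal to $e^{-V_\varepsilon/2}$, with eigenvalue at most $\lambda_\varepsilon$. It must be a multiple of $f_\varepsilon e^{-V_\varepsilon/2}$. Two orthogonal sequences cannot both have such a limit, so $\lambda^R$ is simple for large $R$. By interior estimates, $\varphi^R$ with a suitable sign satisfies (2.10) for large $R$.

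Fix such an $R$ and let $D=B(0,R)$. Simplicity and (2.10) persist when $V_\varepsilon$ is replaced by a convex function uniformly close to it on $D$. Indeed, the eigenvalues converge by the min-max principle, and the eigenfunctions converge uniformly by (A). We may therefore take for $V$ a mollification of $V_\varepsilon$ plus a small positive multiple of $|x|^2$.

The resulting eigenfunction $\varphi$ satisfies (2.10). By Lemma 2.1, the set $\{\varphi>0\}$ is connected, so it lies in $B(0,13)$. By the same lemma, $\max_{\partial D}\varphi<0$. $\square$

**Proof of Corollary 1.4.** Let $\Omega\subset\mathbf R^2\times\mathbf R^{n-2}$ be any bounded convex domain, with projection $D$. Let $e^{-V(x)}$ be the volume of its section over $x\in D$. By the Brunn–Minkowski inequality, $V$ is convex. Test functions depending only on $x$ show that the second Neumann eigenvalue of $\Omega_\varepsilon$ is at most the second eigenvalue $\lambda$ of $(D,V)$.

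Let $u_\varepsilon$ be a second Neumann eigenfunction of $\Omega_\varepsilon$ with mean square $1$. By (A), these functions are uniformly bounded and uniformly Lipschitz for $\varepsilon\le1$. So every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon(x,\varepsilon z)$ converges uniformly on $\overline\Omega$ to a function $\varphi(x)$, with weak convergence of the gradients. Testing the equation with functions of $x$ shows that $\varphi$ is an eigenfunction of $L$ with eigenvalue at most $\lambda$. It has mean zero and mean square $1$, so it is a second eigenfunction. Part (i) now follows from Theorem 1.1 and the uniform convergence.

For (ii), let $D$ and $V_*$ be the disc and the function constructed in the proof of Theorem 1.3. For an integer $k=n-2>\max V_*$, let
$$\Omega=\{(x,z)\in D\times\mathbf R^k:\ |z|<1-V_*(x)/k\}.$$
This domain is convex. Up to an additive constant, its function $V$ is $-k\log(1-V_*/k)$, which tends to $V_*$ uniformly as $k\to\infty$. So for large $k$, the eigenvalue $\lambda$ is simple and its eigenfunction satisfies (2.10).

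By the convergence proved above, for small $\varepsilon$ the second Neumann eigenvalue of $\Omega_\varepsilon$ is simple. Moreover, with a suitable sign, $u_\varepsilon$ is positive on $\{x=0\}$ and negative on the circle $\{|x|=13,\ z=0\}$. This circle is not contractible in $\mathbf R^n\setminus\{x=0\}$. Hence the nodal domain containing it is not simply connected. $\square$
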